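\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Exact controllability of the fractional porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the equation $\partial_tu+(-\Delta)^su^m=h\chi_\omega$, $m>1$, in a bounded domain is globally exactly controllable to every positive trajectory when $s>m/(m+1)$. The time and the open set $\omega$ are arbitrary, and the controls are bounded. Near the trajectory the cost is linear in the initial distance, and for this property the exponent $m/(m+1)$ is sharp. Approximate controllability holds for every $s\in(0,1)$.
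\end{abstract}

\maketitle

\section{Introduction and main results}

We study the controllability of the fractional porous medium equation
\begin{equation}\label{main}
\begin{cases}
\partial_t u+(-\Delta)^s u^m=h\chi_\omega &\text{in }\Omega\times(0,T),\\
u=0&\text{in }(\R^n\setminus\Omega)\times(0,T),\\
u(\cdot,0)=u_0 &\text{in }\Omega,
\end{cases}
\end{equation}
where $u^m=|u|^{m-1}u$, $s\in(0,1)$, and
\[
(-\Delta)^sw(x)=c_{n,s}\,\text{P.V.}\int_{\R^n}\frac{w(x)-w(y)}{|x-y|^{n+2s}}\,dy
\]
is the operator with symbol $|\xi|^{2s}$. Throughout, $n\ge2$, $\Omega\subset\R^n$ is a bounded $C^{1,1}$ domain, and the control $h$ acts on a nonempty open set $\omega\subset\Omega$. The equation is nonlocal and quasilinear. For $m>1$ it degenerates wherever $u$ vanishes, in particular on $\partial\Omega$. It arises from particle systems with long jumps and in boundary heat control, see the references in \cite{BFR}. We ask whether $h$ can drive an arbitrary initial state exactly onto a given solution of the uncontrolled equation.

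\subsection{Notation}
Let $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $Q=\Omega\times(0,T)$. We denote by $H$ the space of functions in $H^s(\R^n)$ that vanish outside $\Omega$, with scalar product and norm
\[
\E(w,z)=\int_{\R^n}(-\Delta)^{s/2}w\,(-\Delta)^{s/2}z\,dx,\qquad [w]=\E(w,w)^{1/2}.
\]
Its dual is $H^*$. The operator $Aw=((-\Delta)^sw)|_\Omega$ is the Riesz isomorphism from $H$ onto $H^*$, and $\|f\|_*=[A^{-1}f]$. We set $D(A)=\{w\in H:Aw\in L^2(\Omega)\}$ and, for a bounded time interval $I$,
\[
W(I)=H^1(I;L^2(\Omega))\cap L^2(I;D(A)).
\]
The $L^p$ norm is written $\|\cdot\|_p$. Controls are extended by zero outside $\omega$. The letters $c$ and $C$ stand for positive constants that may change from line to line. Solutions of \eqref{main} are the usual $H^*$ solutions, recalled in Section \ref{weak}.

\begin{definition}
A \emph{positive trajectory} is a solution $\bar u$ of \eqref{main} with $h=0$ whose initial datum belongs to $L^2(\Omega)$, is nonnegative and is not identically zero.
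\end{definition}

\subsection{Main results and overview of related literature}
In our first theorem the initial state may be large and may change sign.

\begin{theorem}[Exact controllability]\label{exact}
Let $m>1$ and $\frac{m}{m+1}<s<1$. Let $T>0$ and let $\bar u$ be a positive trajectory. For every $u_0\in H^*$ there is $h\in L^\infty(\omega\times(0,T))$ such that the solution of \eqref{main} satisfies
\[
u(T)=\bar u(T).
\]
Moreover, there are $\delta,C>0$, independent of $u_0$, such that $h$ can be chosen with
\begin{equation}\label{cost}
\|h\|_\infty\le C\|u_0-\bar u(0)\|_*\qquad\text{whenever }\|u_0-\bar u(0)\|_*\le\delta.
\end{equation}
\end{theorem}

The lower bound on $s$ is larger than the threshold $1/2$ known from linear equations. It cannot be improved.

\begin{theorem}[Sharpness]\label{sharp}
Let $m>1$, $0<s\le\frac{m}{m+1}$, $\Omega=B_1$ and $\omega\subset B_{r_0}$ with $r_0<1$. Let $T>0$, and assume that $T$ is sufficiently small if $s=\frac m{m+1}$. Then there are a positive trajectory $\bar u$ and $v_0\in L^\infty(\Omega)$ such that
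\[
\lim_{\e\to0^+}\frac1\e\inf\big\{\|h\|_\infty: h\text{ steers }\bar u(0)+\e v_0\text{ to }\bar u(T)\text{ in time }T\big\}=\infty,
\]
with the convention $\inf\emptyset=\infty$. In particular \eqref{cost} fails.
\end{theorem}

The next theorem needs no restriction on $s$ and includes fast diffusion.

\begin{theorem}[Approximate controllability]\label{approx}
Let $s\in(0,1)$, $m\ge\frac{n-2s}{n+2s}$, $T>0$ and $u_0\in H^*$. The states $u(T)$ obtained from \eqref{main} with $h\in L^\infty(\omega\times(0,T))$ are dense in $H^*$. If in addition $m<1$, one of these states is $0$.
\end{theorem}

The difference of two solutions of \eqref{main} solves a linear equation whose coefficient has no regularity and vanishes on $\partial\Omega$. Theorem \ref{exact} rests on the following estimate for its adjoint.

\begin{theorem}[Observability]\label{obs}
Let $\frac12<s<1$ and $0\le\theta<2s-1$. Let $b$ be a measurable function on $Q$ such that
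\begin{equation}\label{bbounds}
\Lambda^{-1}d(x)^\theta\le b(x,t)\le\Lambda .
\end{equation}
Then every $\varphi\in W(0,T)$ with $\partial_t\varphi+bA\varphi=0$ satisfies
\[
[\varphi(T)]\le\exp\Big(C+CT^{-\frac1{2s-\theta-1}}\Big)\int_0^T\!\!\int_\omega|\varphi|\,dx\,dt,
\]
where $C$ depends only on $n,s,\theta,\Lambda,\Omega$ and $\omega$.
\end{theorem}

Two questions are left open. We do not know whether \eqref{main} can be steered to $0$ when $m>1$, although the estimate \eqref{cost} fails for that target (Remark \ref{zero}). We also do not know whether, below the threshold, exact controllability survives at a cost larger than \eqref{cost}.

The control theory of fractional diffusion has so far been mostly linear. The threshold $s=1/2$ goes back to Micu and Zuazua \cite{MZ}, see also Koenig \cite{Ko}. For the operator $A$ and $m=1$, Biccari and Hern\'andez-Santamar\'ia \cite{BH} proved that null controllability on an interval holds if and only if $s>1/2$. In higher dimensions Biccari, Warma and Zuazua treated control from a neighborhood of the boundary and from the boundary itself \cite{BWZ1,BWZ2}. Their proofs use transmutation, which, as observed in \cite{BWZ2}, does not allow potentials that depend on space and time and so is of limited use even for semilinear problems. Nonlinear nonlocal equations are among the open directions listed in the recent survey \cite{CCEM}. We know of no earlier controllability result for \eqref{main} with $m\ne1$.

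For $s=1$, local controllability of uniformly parabolic quasilinear equations follows from Carleman estimates, see for instance \cite{LZ}. For the porous medium equation on an interval, Coron, D\'iaz, Drici and Mingazzini \cite{CDDM} obtained global null controllability using boundary controls together with a control that acts on the whole interval. Geshkovski \cite{Ge} proved local controllability for a regularized version of the equation near the one-dimensional Barenblatt solution.

From the theory of the uncontrolled equation we use the existence results and the separable solution of Bonforte, Sire and V\'azquez \cite{BSV}, and the global Harnack principle of Bonforte, Figalli and Ros-Oton \cite{BFR}. The latter says that a positive trajectory is comparable to $d^{s/m}$, and this explains our exponent. The diffusivity is comparable to $d^\theta$ with $\theta=s(m-1)/m$. An oscillation of frequency $\mu$ at distance $1/\mu$ from the boundary is therefore damped at the rate $\mu^{2s-\theta}$, while detecting it from $\omega$ costs $e^{C\mu}$. The condition $2s-\theta>1$ is exactly $s>m/(m+1)$.

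\subsection{Outline of the paper}
Section \ref{prel} recalls the solution theory and proves two estimates. The first shows that a solution which is small in $\omega$ has a small nonlocal tail there, even when $b$ is only measurable. Bounds for the tail in terms of the local size of a solution are a basic step in the nonlocal Harnack inequalities of \cite{DKP,St}. Those bounds rely on positivity, whereas ours concerns the signed tail. The second estimate recovers a function from its tail, up to frequency $\mu$, at the cost $e^{C\mu}$. In Section \ref{secobs} we combine them with a time iteration in the manner of Lebeau--Robbiano \cite{LR} and Miller \cite{Mi} to prove Theorem \ref{obs}. No Carleman estimate is used. Theorem \ref{approx} is proved in Section \ref{secapprox} with large controls acting for a short time, in the spirit of Agrachev and Sarychev \cite{AS}. Section \ref{secexact} proves Theorem \ref{exact} by a fixed point argument of the kind used in \cite{FZ}. Section \ref{secsharp} proves Theorem \ref{sharp} by means of eigenfunctions that concentrate at the boundary, an obstruction similar to the one for Grushin operators in \cite{BCG}.

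\section{Preliminaries and tools}\label{prel}

\subsection{Weak solutions}\label{weak}
Let $m\ge\frac{n-2s}{n+2s}$, so that $L^{m+1}(\Omega)\subset H^*$ by the Sobolev inequality, and put $\Phi(a)=|a|^{m+1}/(m+1)$. The functional $\int_\Omega\Phi(u)\,dx$, set equal to $+\infty$ outside $L^{m+1}(\Omega)$, is convex and lower semicontinuous on $H^*$ and has dense domain. Its subdifferential is $u\mapsto Au^m$, defined when $u^m\in H$, see \cite{BSV}. By \cite[Th\'eor\`eme 3.6]{Br}, for $u_0\in H^*$ and bounded $h$ there is a unique $u\in C([0,T];H^*)$, locally absolutely continuous on $(0,T]$, such that $u(0)=u_0$ and
\[
u^m(t)\in H,\qquad\partial_tu+Au^m=h\qquad\text{for a.e. }t.
\]
This is the solution of \eqref{main}. Two solutions $u,\tilde u$ with controls $h,\tilde h$ satisfy
\begin{equation}\label{energy}
\frac12\frac{d}{dt}\|u-\tilde u\|_*^2+\int_\Omega(u^m-\tilde u^m)(u-\tilde u)\,dx=\int_\Omega(h-\tilde h)A^{-1}(u-\tilde u)\,dx,
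\end{equation}
and hence
\begin{equation}\label{contraction}
\|u(t)-\tilde u(t)\|_*\le\|u(0)-\tilde u(0)\|_*+\int_0^t\|h-\tilde h\|_*\,d\tau .
\end{equation}

Now let $m>1$. Solutions are limits of the implicit Euler scheme, whose steps have the form $u+\tau Au^m=f$. Testing these equations with $(u^m-\tilde u^m)_+$ and with $(u^m-M^m)_+$ gives the comparison principle for data in $L^2(\Omega)$ and the bound
\begin{equation}\label{maxpr}
\|u(t)\|_\infty\le\|u_0\|_\infty+t\|h\|_\infty .
\end{equation}
The following is \cite[Theorem 1.2]{BFR}, stated there for a class of solutions that contains ours.

\begin{theorem}\label{GHP}
Let $m>1$ and let $\bar u$ be a positive trajectory. There is $t_*>0$, depending on $\bar u(0)$, such that for all $t>0$
\[
c\min\Big\{1,\frac t{t_*}\Big\}^{\frac m{m-1}}\frac{d(x)^{s/m}}{t^{1/(m-1)}}\le\bar u(x,t)\le C\frac{d(x)^{s/m}}{t^{1/(m-1)}},
\]
where $c$ and $C$ depend only on $n,s,m,\Omega$.
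\end{theorem}

Comparing $\pm u$ with the trajectory that starts from $|u_0|$, and then using \eqref{contraction} and the density of $L^2(\Omega)$ in $H^*$, we get
\begin{equation}\label{universal}
\|u(t)\|_\infty\le Ct^{-1/(m-1)}\qquad\text{for }h=0\text{ and all }u_0\in H^*.
\end{equation}
We shall write
\[
u^m-\tilde u^m=b(u,\tilde u)(u-\tilde u),\qquad b(u,\tilde u)=m\int_0^1|\tilde u+\lambda(u-\tilde u)|^{m-1}d\lambda .
\]
By homogeneity and compactness,
\begin{equation}\label{bsize}
c(|u|+|\tilde u|)^{m-1}\le b(u,\tilde u)\le C(|u|+|\tilde u|)^{m-1}.
\end{equation}

\begin{lemma}\label{compact}
Let $m>1$ and $u_0\in L^\infty(\Omega)$. If $h_k\to h$ weakly-$*$ in $L^\infty(Q)$, the corresponding solutions satisfy $u_k\to u$ in $L^{m+1}(Q)$ and $u_k(T)\to u(T)$ in $H^*$.
\end{lemma}

\begin{proof}
By \eqref{maxpr} the $u_k$ are uniformly bounded. Thus $z_k=A^{-1}(u_k-u)$ is bounded in $L^\infty(0,T;H)$, and $\partial_tz_k=A^{-1}(h_k-h)-(u_k^m-u^m)$ is bounded in $L^\infty(0,T;L^2(\Omega))$. By the Arzel\`a--Ascoli theorem $(z_k)$ is precompact in $L^2(Q)$. Now \eqref{energy} and \eqref{bsize} give
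\[
\frac12\|u_k(T)-u(T)\|_*^2+c\int_Q|u_k-u|^{m+1}\le\int_Q(h_k-h)z_k\to0.\qedhere
\]
\end{proof}

For linear equations we use the variational theory \cite[Chapter 3]{LM} in the triple $D(A)\subset H\subset L^2(\Omega)$. We have $W(I)\subset C(\bar I;H)$ and
\begin{equation}\label{product}
\frac d{dt}\E(z,\varphi)=\int_\Omega\big(\partial_tz\,A\varphi+\partial_t\varphi\,Az\big)\,dx\qquad\text{for }z,\varphi\in W(I).
\end{equation}
If $b$ is measurable and bounded and $\inf b>0$, the form $\int_\Omega b\,Az\,A\varphi\,dx$ is coercive on $D(A)$. Hence for $g\in L^2(Q)$ and $z_0\in H$ the problem $\partial_tz+bAz=g$, $z(0)=z_0$, has a unique solution in $W(0,T)$. Its norm is bounded in terms of the data and of the two bounds for $b$.

\subsection{Sobolev and Hardy inequalities}
Interpolating $L^2$ between $L^1$ and $L^{2n/(n-2s)}$, we find $\sigma=\sigma(n,s)\in(0,1)$ such that
\begin{equation}\label{nash}
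\|w\|_2\le C\|w\|_1^\sigma[w]^{1-\sigma},\qquad w\in H.
\end{equation}
The exterior ball condition gives $\int_{\R^n\setminus\Omega}|x-y|^{-n-2s}dy\ge c\,d(x)^{-2s}$ for $x\in\Omega$. Keeping only the pairs $x\in\Omega$, $y\notin\Omega$ in the double integral that represents $[w]^2$, we obtain
\begin{equation}\label{hardy}
\int_\Omega w^2d^{-2s}\,dx\le C[w]^2,\qquad w\in H.
\end{equation}
For $0\le\theta<2s$ we always write $\gamma=2s-\theta$. H\"older's inequality and \eqref{hardy} yield
\begin{equation}\label{hardy2}
\int_\Omega w^2d^{-\theta}\,dx\le C\|w\|_2^{\gamma/s}[w]^{\theta/s}.
\end{equation}

\subsection{A Caccioppoli type inequality}
Fix a ball $B$ with $\bar B\subset\omega$. For $w\in H$ with $Aw|_B\in L^2(B)$ put
\[
\N(w)=\|w\|_{L^2(B)}+\|Aw\|_{L^2(B)}.
\]

\begin{lemma}\label{cacc}
Let $b$ satisfy \eqref{bbounds}. Let $I=(t_0,t_0+\tau)\subset(0,T)$ with $\tau\le1$, and let $I'$ be the middle third of $I$. If $\varphi\in W(I)$ solves $\partial_t\varphi+bA\varphi=0$ and $[\varphi(t_0)]\le1$, then
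\[
\int_{I'}\N(\varphi(t))^2\,dt\le C\tau^{-1/2}\|\varphi\|_{L^1(\omega\times I)}^{\sigma/4},
\]
where $C$ depends only on $n,s,\theta,\Lambda,\Omega,\omega$.
\end{lemma}

\begin{proof}
Choose $\eta\in C_c^\infty(\omega)$ with $0\le\eta\le1$ and $\eta=1$ on $B$, and let
\[
Rw=(-\Delta)^s(\eta w)-\eta(-\Delta)^sw.
\]
The Fourier transform of $Rw$ is a constant multiple of $\int(|\xi|^{2s}-|\xi'|^{2s})\hat\eta(\xi-\xi')\hat w(\xi')\,d\xi'$, and
\[
\big||\xi|^{2s}-|\xi'|^{2s}\big|\le|\xi-\xi'|^s\big(2|\xi'|^s+|\xi-\xi'|^s\big).
\]
Young's inequality therefore gives $\|Rw\|_2\le C[w]$ for $w\in H$. In particular multiplication by $\eta$, which is bounded on $H$, is also bounded on $D(A)$ and on $W(I)$.

By \eqref{product},
\begin{equation}\label{dissip}
\frac d{dt}[\varphi]^2=-2\int_\Omega b|A\varphi|^2\,dx .
\end{equation}
So $[\varphi]\le1$ on $I$, and by \eqref{bbounds} both $\partial_t\varphi$ and $\eta A\varphi$ have norm at most $C$ in $L^2(\Omega\times I)$. Let $O=\|\varphi\|_{L^1(\omega\times I)}$ and note that $O\le C$. Since $\|\eta\varphi\|_2\le C$, \eqref{nash} and H\"older's inequality give
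\begin{equation}\label{X}
\int_I\|\eta\varphi\|_2^2\,dt\le C\int_I\|\eta\varphi\|_1^\sigma\,dt\le CO^\sigma .
\end{equation}
From $[\eta\varphi]^2=\int_\Omega\eta\varphi\,(\eta A\varphi+R\varphi)\,dx$ and the Cauchy--Schwarz inequality we then get
\begin{equation}\label{Y}
\int_I[\eta\varphi]^2\,dt\le CO^{\sigma/2}.
\end{equation}

Now consider
\[
P(t)=\E(\eta^2\varphi,\varphi)-\tfrac12[\eta\varphi]^2,
\]
which satisfies $|P|\le C[\eta\varphi]$. By \eqref{product} and the equation,
\begin{align*}
P'&=\int_\Omega\eta^2\partial_t\varphi\,A\varphi\,dx+\int_\Omega\partial_t\varphi\,\big(A(\eta^2\varphi)-\eta A(\eta\varphi)\big)\,dx\\
&=-\int_\Omega\eta^2b|A\varphi|^2\,dx+\int_\Omega\partial_t\varphi\,R(\eta\varphi)\,dx .
\end{align*}
Multiply by a cutoff $\zeta\in C_c^1(I)$ with $0\le\zeta\le1$, $\zeta=1$ on $I'$ and $|\zeta'|\le C/\tau$, and integrate. Using \eqref{Y} we find
\[
\int_{I'}\int_Bb|A\varphi|^2\,dx\,dt\le\frac C\tau\int_I[\eta\varphi]\,dt+C\int_I\|\partial_t\varphi\|_2[\eta\varphi]\,dt\le C\tau^{-1/2}O^{\sigma/4}.
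\]
Since $b\ge c$ on $B$, this and \eqref{X} prove the lemma.
\end{proof}

\subsection{Recovering a function from its tail}
That $\N(w)=0$ forces $w=0$ goes back to M.~Riesz \cite{Ri}, who used the Kelvin transform and moments. Logarithmic stability estimates were proved in \cite{RS,GRSU}, and \cite{GR} derives such estimates from analyticity and moment bounds. We need an exponent that is linear in the frequency, so we give a proof along these lines.

\begin{proposition}\label{UC}
Let $s\in(0,1)$. There is $C_0=C_0(n,s,\Omega,B)$ such that, for all $\mu\ge1$ and all $w\in H$ with $Aw|_B\in L^2(B)$,
\[
\|w\|_2\le e^{C_0\mu}\N(w)+C_0\mu^{-s}[w].
\]
\end{proposition}

\begin{proof}
We may assume that $B=B_{4r}(0)$ and $[w]=1$. Since $\|w\|_2\le C$, we may also assume that $\N:=\N(w)\le1$. Take $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{3r}$. Put $w_1=(1-\chi)w$ and $\nu=(n+2s)/2>1$. For $x\in\mathbb C^n$ we write $x^2=\sum_jx_j^2$. Define
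\[
G(x,\tau)=\int_{\R^n}\frac{w_1(y)}{((x-y)^2+\tau)^{\nu}}\,dy,\qquad F(x)=G(x,0).
\]
Thus $F$ is the signed tail of $w$, and $G$ is, up to a factor, the extension of $w_1$ from \cite{CS}. If $|x|<r$, $|\tau|<r^2$ and $|y|\ge3r$, then $|(x-y)^2+\tau-|y|^2|\le\frac89|y|^2$. Hence $G$ is holomorphic and bounded by $C$ for complex $|x|<r$, $|\tau|<r^2$.

\emph{Step 1: $F$ is small near the origin of $\mathbb C^n$.} In the real ball $B_r$ we have $c_{n,s}F=(-\Delta)^s(\chi w)-Aw$, so
\[
\Big|\int F\psi\,dx\Big|\le C\N\|\psi\|_{H^2}\qquad\text{for }\psi\in C_c^\infty(B_r).
\]
Take for $\psi$ a mollifier of width $\e\le r/4$ centered at $x\in B_{r/2}$. Since $|\nabla F|\le C$ in $B_{3r/4}$, we get $|F(x)|\le C\e+C\N\e^{-n/2-2}$. Optimizing in $\e$ gives $|F|\le C\N^{2/(n+6)}$ in $B_{r/2}$.

Let now $x=p+iq$ with $p,q\in\R^n$, $q\neq0$ and $|x|<r/8$. The function $\zeta\mapsto F(p+\zeta q/|q|)$ is holomorphic and bounded by $C$ in the disc $|\zeta|<r/4$, and the last estimate holds on the real diameter. The two constants theorem in the upper half disc, applied at $\zeta=i|q|$, gives $\beta=\beta(n)\in(0,1)$ such that
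\[
|F(x)|\le\delta:=C\N^\beta\qquad\text{for }x\in\mathbb C^n,\ |x|<r/8 .
\]

\emph{Step 2: $G$ is small.} With $\varrho=r/(16\sqrt n)$, the Cauchy estimates give
\[
|\Delta^jF(x)|\le n^j(2j)!\,\varrho^{-2j}\delta\qquad\text{for }|x|<r/16.
\]
Let $(a)_j=a(a+1)\cdots(a+j-1)$. From
\[
\Delta_x((x-y)^2)^{-\nu-j}=4(\nu+j)(s+1+j)((x-y)^2)^{-\nu-j-1}
\]
we see that the Taylor series of $G$ in $\tau$ is
\[
G(x,\tau)=\sum_{j\ge0}\frac{(-\tau)^j\Delta^jF(x)}{4^jj!\,(s+1)_j}.
\]
Since $(2j)!\le4^jj!\,(s+1)_j$, it follows that $|G(x,\tau)|\le2\delta$ for $|x|\le\varrho_1$ and $|\tau|\le\varrho_1^2$, where $\varrho_1=\varrho/\sqrt{2n}$.

\emph{Step 3: the Kelvin transform of $w_1$ has small moments.} Let
\[
f(z)=|z|^{2s-n}w_1(z/|z|^2).
\]
It is supported in a fixed annulus centered at the origin, so $\|f\|_{H^s}\le C$ and $\|w_1\|_2\le C\|f\|_2$. For a real unit vector $e$ and $|\zeta|\le\varrho_1$, the substitution $z=y/|y|^2$ gives
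\[
G(\zeta e,-\zeta^2)=\int\frac{f(z)\,dz}{(1-2\zeta\,e\cdot z)^\nu}=\sum_{k\ge0}\frac{(\nu)_k}{k!}(2\zeta)^k\int f(z)(e\cdot z)^k\,dz .
\]
As $(\nu)_k\ge k!$, Step 2 and the Cauchy estimates imply $|\int f(z)(e\cdot z)^kdz|\le2\delta(2\varrho_1)^{-k}$. Expanding $e^{-i\xi\cdot z}$ in a power series we obtain $|\hat f(\xi)|\le C\delta e^{|\xi|/(2\varrho_1)}$ for all $\xi\in\R^n$. We use this for $|\xi|\le\mu$ and the $H^s$ bound for $|\xi|>\mu$, and conclude that
\[
\|w\|_2\le\|\chi w\|_2+C\|f\|_2\le\N+e^{C\mu}\N^\beta+C\mu^{-s}.
\]
Finally $e^{C\mu}\N^\beta\le\mu^{-s}+e^{C'\mu}\N$ by Young's inequality.
\end{proof}

\section{Observability}\label{secobs}

In this section the hypotheses of Theorem \ref{obs} are in force, so $\gamma=2s-\theta>1$. Constants depend only on $n,s,\theta,\Lambda,\Omega,\omega$. We first show that on an interval of length comparable to $\mu^{-\gamma}$, a solution either loses half of its norm or is visible from $\omega$.

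\begin{lemma}\label{step}
There are $K,C_1\ge1$ with the following property. If $\mu\ge1$, $\tau=K\mu^{-\gamma}\le1$ and $I=(t_0,t_0+\tau)\subset(0,T)$, then
\[
[\varphi(t_0+\tau)]\le\tfrac12[\varphi(t_0)]+e^{C_1\mu}\|\varphi\|_{L^1(\omega\times I)} .
\]
\end{lemma}

\begin{proof}
By \eqref{dissip}, $[\varphi(t)]$ is nonincreasing. We may assume that $[\varphi(t_0)]=1$ and that $\frac12\le[\varphi]\le1$ on $I$. Put $O=\|\varphi\|_{L^1(\omega\times I)}$. By \eqref{dissip}, Lemma \ref{cacc} and Chebyshev's inequality, there is $t\in I'$ such that $w=\varphi(t)\in D(A)$ and
\begin{equation}\label{goodtime}
\int_\Omega b(x,t)|Aw|^2\,dx\le\frac C\tau,\qquad\N(w)^2\le C\tau^{-3/2}O^{\sigma/4}.
\end{equation}
The first bound, together with \eqref{bbounds} and \eqref{hardy2}, gives
\[
\frac14\le\int_\Omega w\,Aw\,dx\le\Big(\frac C\tau\Big)^{1/2}\Big(\Lambda\int_\Omega w^2d^{-\theta}dx\Big)^{1/2}\le C\tau^{-1/2}\|w\|_2^{\gamma/(2s)} .
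\]
Thus $\|w\|_2\ge c\,\tau^{s/\gamma}=cK^{s/\gamma}\mu^{-s}$, with $c$ independent of $K$. Fix $K\ge1$ so that $cK^{s/\gamma}\ge C_0+1$. Proposition \ref{UC} then gives $\N(w)\ge\mu^{-s}e^{-C_0\mu}$. By the second bound in \eqref{goodtime}, $O\ge e^{-C_1\mu}$ for a suitable $C_1$. Hence $[\varphi(t_0+\tau)]\le1\le e^{C_1\mu}O$.
\end{proof}

\subsection*{Proof of Theorem \ref{obs}}
Let $\mu_0\ge1$, $\mu_j=\mu_0+j/(3C_1)$ and $\tau_j=K\mu_j^{-\gamma}$. Since $\gamma>1$, we have $\sum_j\tau_j\le C\mu_0^{1-\gamma}$. This sum is at most $\min\{1,T\}$ if we take $\mu_0=C(1+T^{-1/(\gamma-1)})$ with $C$ large. Put $t_0=T$ and $t_{j+1}=t_j-\tau_j$, and let $O=\|\varphi\|_{L^1(\omega\times(0,T))}$. Since $e^{1/3}<3/2$, Lemma \ref{step} gives
\[
[\varphi(t_j)]\le\tfrac12[\varphi(t_{j+1})]+\big(\tfrac32\big)^je^{C_1\mu_0}O.
\]
Iterating, $[\varphi(T)]\le2^{-j}[\varphi(0)]+4e^{C_1\mu_0}O$ for every $j$, and we let $j\to\infty$. \qed

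\medskip

Let $C_T$ denote the exponential constant in Theorem \ref{obs}. In the next statement it is important that $C_T$ does not depend on $\inf b$.

\begin{corollary}\label{linear}
Assume in addition that $\inf b>0$. For every $z_0\in H$ there is $g\in L^\infty(\omega\times(0,T))$ with $\|g\|_\infty\le C_T[z_0]$ such that the solution of
\begin{equation}\label{lin}
\partial_tz+bAz=A^{-1}g,\qquad z(0)=z_0,
\end{equation}
satisfies $z(T)=0$.
\end{corollary}

\begin{proof}
For $\varphi_T\in H$ let $\varphi\in W(0,T)$ solve $\partial_t\varphi=bA\varphi$, $\varphi(T)=\varphi_T$. By \eqref{product},
\[
\E(z(T),\varphi_T)=\E(z_0,\varphi(0))+\int_0^T\!\!\int_\omega g\varphi\,dx\,dt .
\]
Theorem \ref{obs}, with time reversed, shows that $\varphi|_{\omega\times(0,T)}\mapsto-\E(z_0,\varphi(0))$ is a well defined linear functional of norm at most $C_T[z_0]$ on a subspace of $L^1(\omega\times(0,T))$. By the Hahn--Banach theorem it is represented by some $g$ with $\|g\|_\infty\le C_T[z_0]$. For this $g$ the right hand side above vanishes for every $\varphi_T$.
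\end{proof}

\section{Approximate controllability}\label{secapprox}

Here $s\in(0,1)$ and $m\ge\frac{n-2s}{n+2s}$. A tall profile placed in $\omega$ for a short time acts on the rest of $\Omega$ through its tail. The next lemma makes this precise.

\begin{lemma}\label{impulse}
Let $y\in L^\infty(\Omega)$, $f,g\in C_c^\infty(\omega)$ and $\e,\tau_0>0$. There are $\tau_1\le\tau_0$ and a bounded control on $\omega\times(0,\tau_1)$ such that the solution with $u(0)=y$ satisfies
\[
\|u(\tau_1)-(y+f-Ag)\|_*<\e .
\]
\end{lemma}

\begin{proof}
Let $\zeta\in L^\infty(\Omega)$ with $\zeta^m\in H$. Let $U(t)$ be an affine path in $L^\infty(\Omega)$ such that $\partial_tU+A\zeta^m=h$, and let $u$ be the solution with control $h$ and $u(0)=U(0)$. By convexity,
\[
u^m(U-u)\le\Phi(U)-\Phi(u),\qquad\zeta^m(u-\zeta)\le\Phi(u)-\Phi(\zeta).
\]
Therefore
\begin{equation}\label{bregman}
\frac12\frac d{dt}\|u-U\|_*^2=-\int_\Omega(u^m-\zeta^m)(u-U)\,dx\le\int_\Omega\big(\Phi(U)-\Phi(\zeta)-\zeta^m(U-\zeta)\big)\,dx .
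\end{equation}
We apply this in two ways.

(a) Let $y',f'\in L^\infty(\Omega)$ with $f'=0$ outside $\omega$. Take $\zeta=0$, $h=f'/\tau$ and $U=y'+tf'/\tau$. The right hand side of \eqref{bregman} is bounded for $0<t<\tau$, uniformly in $\tau$. So $u(\tau)\to y'+f'$ in $H^*$ as $\tau\to0$.

(b) Let $\tau\le1$ and define $\zeta$ by $\zeta^m=g/\tau$. Take $h=0$ and $U=y+\zeta-(t/\tau)Ag$. For $0<t<\tau$ we have $|U-\zeta|\le\|y\|_\infty+\|Ag\|_\infty$. The integrand on the right of \eqref{bregman} is thus at most
\[
|U-\zeta|\,|U^m-\zeta^m|\le C(1+|\zeta|)^{(m-1)_+}\le C\tau^{-(m-1)_+/m}.
\]
Hence the uncontrolled solution starting from $y+\zeta$ satisfies
\[
\|u(\tau)-(y+\zeta-Ag)\|_*^2\le C\tau^{\min\{1,1/m\}}.
\]

Fix $\tau\le\tau_0/3$ so small that the error in (b) is less than $\e/3$. This fixes $\zeta$, which is bounded and vanishes outside $\omega$. Use (a) to go from $y$ to $y+\zeta$, then (b), and then (a) to go from $y+\zeta-Ag$ to $y+f-Ag$. Each of the three stages can be carried out in time at most $\tau_0/3$ with an error less than $\e/3$. By \eqref{contraction} the errors at most add up.
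\end{proof}

\subsection*{Proof of Theorem \ref{approx}}
The functions $f-Ag$ with $f,g\in C_c^\infty(\omega)$ are dense in $H^*$. Indeed, if $w\in H$ annihilates all of them, then $w=Aw=0$ in $\omega$, and letting $\mu\to\infty$ in Proposition \ref{UC} gives $w=0$.

Let $u_1\in H^*$ and $\e>0$, and let $u^0$ be the uncontrolled solution starting from $u_0$. Choose $y\in L^\infty(\Omega)$ and $\tau_0\in(0,T)$ such that $\|u^0(t)-y\|_*<\e$ for $T-\tau_0\le t\le T$. Choose $f,g$ with $\|y+f-Ag-u_1\|_*<\e$. Let $h=0$ up to time $T-\tau_1$, and afterwards use the control of Lemma \ref{impulse}. By \eqref{contraction}, $\|u(T)-u_1\|_*<3\e$.

Now let $m<1$. As $L^{m+1}(\Omega)\subset H^*$, an uncontrolled solution satisfies
\[
\frac12\frac d{dt}\|u\|_*^2=-\|u\|_{m+1}^{m+1}\le-c\|u\|_*^{m+1},
\]
so it vanishes for $t\ge C\|u(0)\|_*^{1-m}$. It suffices to make $\|u(T/2)\|_*$ small by the first part and to set $h=0$ on $(T/2,T)$. \qed

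\section{Exact controllability}\label{secexact}

In this section $m>1$ and $\frac m{m+1}<s<1$. We set
\begin{equation}\label{theta}
\theta=\frac{s(m-1)}m,\qquad\text{so that}\quad\gamma=2s-\theta=\frac{s(m+1)}m,
\end{equation}
and $\gamma>1$. We begin with a local result.

\begin{proposition}\label{local}
Let $T,M>0$ and let $\bar u$ be an uncontrolled solution with
\[
M^{-1}d^{s/m}\le\bar u\le M\quad\text{for }0\le t\le T.
\]
There is $C_*=C_*(n,s,m,\Omega,\omega,T,M)$ with the following property. If $\|u_0\|_\infty\le M$ and $\varrho:=C_*\|u_0-\bar u(0)\|_*\le1$, then some control with $\|h\|_\infty\le\varrho$ steers $u_0$ to $\bar u(T)$ in time $T$.
\end{proposition}

\begin{proof}
For a control with $\|h\|_\infty\le1$, let $u^h$ be the solution starting from $u_0$ and put $b^h=b(u^h,\bar u)$. By \eqref{maxpr}, $|u^h|\le M+T$. By \eqref{bsize}, $b^h\ge c\,\bar u^{m-1}\ge c\,d^\theta$. Hence, for all such $h$ and all $\e\in(0,1)$, the coefficient $b^h+\e$ satisfies \eqref{bbounds} with one and the same $\Lambda$. Let $C_*$ be the corresponding constant $C_T$. Put $z_0=A^{-1}(u_0-\bar u(0))$ and
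\[
\mathcal K=\{h\in L^\infty(\omega\times(0,T)):\|h\|_\infty\le\varrho\}.
\]
With the weak-$*$ topology, $\mathcal K$ is convex, compact and metrizable.

Fix $\e\in(0,1)$. For $h\in\mathcal K$ let $\mathcal F(h)$ be the set of those $g\in\mathcal K$ for which the solution of \eqref{lin} with $b=b^h+\e$ vanishes at time $T$. This set is convex, and it is nonempty by Corollary \ref{linear}.

The graph of $\mathcal F$ is closed. To see this, let $h_k\to h$ and $g_k\to g$ in $\mathcal K$ with $g_k\in\mathcal F(h_k)$. By Lemma \ref{compact}, $b^{h_k}\to b^h$ boundedly and in measure. The corresponding solutions $z_k$ of \eqref{lin} are bounded in $W(0,T)$, so a subsequence converges weakly there to some $z$. Then $b^{h_k}Az_k\to b^hAz$ weakly in $L^2(Q)$. Thus $z$ solves \eqref{lin} with $b=b^h+\e$, and $z(T)=0$. This means that $g\in\mathcal F(h)$.

By the Kakutani--Fan--Glicksberg theorem \cite{Gl} there is $h=h_\e\in\mathcal F(h_\e)$. Let $z$ be the corresponding solution of \eqref{lin}, and let $v=u^h-\bar u$ and $y=A^{-1}v$. Then $y\in W(0,T)$ and $\partial_ty+b^hAy=A^{-1}h$, $y(0)=z_0$. The difference $p=z-y$ therefore solves
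\[
\partial_tp+(b^h+\e)Ap=-\e v,\qquad p(0)=0.
\]
Multiplying by $Ap$ we get
\[
\tfrac12[p(T)]^2+\e\|Ap\|_{L^2(Q)}^2\le\e\|v\|_{L^2(Q)}\|Ap\|_{L^2(Q)}.
\]
Since $z(T)=0$ and $v$ is bounded independently of $\e$,
\[
\|u^{h_\e}(T)-\bar u(T)\|_*^2=[p(T)]^2\le C\e .
\]
Let $h\in\mathcal K$ be a weak-$*$ limit of $h_\e$ along a sequence $\e\to0$. By Lemma \ref{compact}, $u^h(T)=\bar u(T)$.
\end{proof}

\subsection*{Proof of Theorem \ref{exact}}
We first prove the local statement. Take $h=0$ on $(0,T/2)$. By Theorem \ref{GHP} and \eqref{universal} there is $M$, independent of $u_0$, such that
\[
\|u(T/2)\|_\infty\le M,\qquad M^{-1}d^{s/m}\le\bar u\le M\quad\text{for }T/2\le t\le T.
\]
By \eqref{contraction}, $\|u(T/2)-\bar u(T/2)\|_*\le\|u_0-\bar u(0)\|_*$. Proposition \ref{local}, applied on $(T/2,T)$, gives a control satisfying \eqref{cost} with $C=C_*$ and $\delta=1/C_*$.

Now let $u_0\in H^*$ be arbitrary. Let $\delta'$ be the constant $\delta$ just obtained for the positive trajectory $\bar u(\cdot+T/2)$ and the time $T/2$. By Theorem \ref{approx}, a bounded control on $(0,T/2)$ achieves $\|u(T/2)-\bar u(T/2)\|_*\le\delta'$. The local statement then provides a bounded control on $(T/2,T)$ with $u(T)=\bar u(T)$. \qed

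\begin{remark}\label{zero}
If $m>1$ and $\Omega\setminus\bar\omega\neq\emptyset$, then \eqref{cost} fails for $\bar u=0$, whatever the value of $s$. Let $0\neq\psi\in C_c^\infty(\Omega\setminus\bar\omega)$ and $u_0=\e\psi$. Suppose that $u(T)=0$ and $\|h\|_\infty\le C\e$. Then $|u|\le C\e$ by \eqref{maxpr}, and testing the equation with $\psi$ gives $\e\|\psi\|_2^2=\int_Qu^mA\psi=O(\e^m)$. This is impossible for small $\e$.
\end{remark}

\section{Sharpness of the exponent}\label{secsharp}

Let $m>1$, $s\in(0,1)$ and $\Omega=B_1$, and define $\theta$ and $\gamma$ by \eqref{theta}. Note that $0<\theta<s$. By \cite{BSV} there is a unique nontrivial bounded function $S\ge0$ with $AS^m=S/(m-1)$. It is radial by uniqueness, and
\[
\bar u(x,t)=(1+t)^{-1/(m-1)}S(x)
\]
is a positive trajectory. By Theorem \ref{GHP}, the radial function $a=mS^{m-1}$ satisfies
\[
c\,d^\theta\le a\le Cd^\theta .
\]

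We construct eigenfunctions of $aA$ that are exponentially small in $B_{r_0}$. Their smallness comes from a weighted $L^1$ estimate, obtained by testing against a weight on which the fractional Laplacian acts by multiplication. Weighted estimates of this type are used for tails in \cite{BV,St}.

\begin{lemma}\label{modes}
Let $r_0\in(0,1)$. There are $c_0,C>0$ such that for every large integer $k$ there are $\psi_k\in D(A)\setminus\{0\}$ and $\lambda_k\in(0,Ck^\gamma]$ with
\[
aA\psi_k=\lambda_k\psi_k,\qquad\|\psi_k\|_{L^1(B_{r_0})}\le e^{-c_0k}\|\psi_k\|_{L^1(B_1)} .
\]
\end{lemma}

\begin{proof}
All constants in this proof are independent of $k$. Let $Y(x)=\operatorname{Re}(x_1+ix_2)^k$ and $N=n+2k$. To a function $\psi(x)=Y(x)f(|x|)$ on $\R^n$ we associate the radial function $f^\sharp(X)=f(|X|)$ on $\R^N$. Bochner's relation \cite[Chapter IV, Theorem 3.10]{SW} states that $\hat\psi(\xi)=(-i)^kY(\xi)g(|\xi|)$, where $g^\sharp$ is the Fourier transform of $f^\sharp$ in $\R^N$. Hence the map $\psi\mapsto f^\sharp$ preserves, up to one common factor, the form $\E$ and every $L^2$ product with a radial weight. Moreover, the orthogonal projection of $L^2(\R^n)$ onto the functions $Yf(|\cdot|)$ commutes with radial multipliers in $x$ and in $\xi$.

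\emph{Step 1: the eigenfunction.} Let $\lambda$ be the infimum of $[\psi]^2/\int\psi^2a^{-1}dx$ over all nonzero $\psi\in H$ of the form $Yf(|\cdot|)$. It is attained, because $H$ is compactly embedded in $L^2(a^{-1}dx)$ by \eqref{hardy2}. Replacing $f^\sharp$ by $|f^\sharp|$ does not increase the quotient, so we may take a minimizer with $f\ge0$. By projecting test functions we obtain
\[
A\psi=\lambda\psi/a\ \text{ in }B_1\subset\R^n,\qquad(-\Delta)^sf^\sharp=\lambda f^\sharp/a^\sharp\ \text{ in }B_1\subset\R^N .
\]
Since $\theta<s$, \eqref{hardy} gives $\|\psi/a\|_2\le C[\psi]$. So both right hand sides are in $L^2$, and $\psi\in D(A)$.

To bound $\lambda$, fix $0\ne f_0\in C_c^\infty(1,2)$ and let $\phi(x)=Y(x)f_0(k(1-|x|))$. On the support of $\phi$ we have $|x|^k\ge c$ and $a\le Ck^{-\theta}$. Also $\int_{\partial B_1}|\nabla Y|^2=k(2k+n-2)\int_{\partial B_1}Y^2$. Thus $\|\nabla\phi\|_2\le Ck\|\phi\|_2$, and
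\[
[\phi]^2\le\|\phi\|_2^{2-2s}\|\nabla\phi\|_2^{2s}\le Ck^{2s}\|\phi\|_2^2\le Ck^{2s-\theta}\int\phi^2a^{-1}dx .
\]
This proves that $\lambda\le Ck^\gamma$.

\emph{Step 2: a weighted estimate.} Let $I_{2s}=(-\Delta)^{-s}$ be the Riesz potential in $\R^N$. By the maximum principle,
\begin{equation}\label{riesz}
0\le f^\sharp\le\lambda I_{2s}(f^\sharp/a^\sharp).
\end{equation}
As $1/a^\sharp$ is locally bounded in the unit ball, finitely many applications of the Hardy--Littlewood--Sobolev inequality to \eqref{riesz} show that $f^\sharp$ is bounded near the origin. Put $\alpha=3k/2$, so that $0<\alpha<N-2s$. The composition formula for Riesz kernels \cite[Chapter I]{La} gives
\[
I_{2s}|X|^{-\alpha-2s}=\kappa^{-1}|X|^{-\alpha},\qquad\kappa=4^s\frac{\Gamma(\frac\alpha2+s)\,\Gamma(\frac{N-\alpha}2)}{\Gamma(\frac\alpha2)\,\Gamma(\frac{N-\alpha}2-s)},
\]
and $\kappa\ge ck^{2s}$ by Stirling's formula. Multiply \eqref{riesz} by $|X|^{-\alpha-2s}$ and integrate over $\R^N$. Both sides are finite. Written in terms of $\psi$ by means of polar coordinates, the result is
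\[
\kappa\int_{B_1}|\psi|\,|x|^{-k/2-2s}\,dx\le\lambda\int_{B_1}\frac{|\psi|}a\,|x|^{-k/2}\,dx .
\]
Fix $r_1\in(r_0,1)$. Since $\theta>0$, on $B_{r_1}$ we have $\lambda/a\le Ck^{2s-\theta}\le\kappa/2$ for large $k$. So the part of the right hand side that comes from $B_{r_1}$ can be absorbed on the left. Using $\lambda\le C\kappa$ and $\|\psi/a\|_1\le C[\psi]$, we get
\begin{equation}\label{agmon}
\|\psi\|_{L^1(B_{r_0})}\le C(r_0/r_1)^{k/2}[\psi].
\end{equation}

\emph{Step 3: conclusion.} By \eqref{hardy2},
\[
[\psi]^2=\lambda\int\psi^2a^{-1}dx\le Ck^\gamma\|\psi\|_2^{\gamma/s}[\psi]^{\theta/s},
\]
that is, $[\psi]\le Ck^s\|\psi\|_2$. Then \eqref{nash} gives $[\psi]\le Ck^{s/\sigma}\|\psi\|_1$. Inserting this in \eqref{agmon} proves the lemma.
\end{proof}

\subsection*{Proof of Theorem \ref{sharp}}
Now $\gamma\le1$, and $T$ is small if $\gamma=1$. In both cases $e^{c_0k}(1+T)^{-\lambda_k}\to\infty$. Normalize $\psi_k$ so that $\|\psi_k\|_1=e^{c_0k}(1+T)^{-\lambda_k}$. By Lemma \ref{modes},
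\begin{equation}\label{normal}
(1+T)^{\lambda_k}\|\psi_k\|_{L^1(\omega)}\le1 .
\end{equation}
Since $\|\psi_k\|_1\to\infty$, the uniform boundedness principle gives $v_0\in L^\infty(\Omega)$ such that
\begin{equation}\label{unbounded}
\sup_k\Big|\int_\Omega v_0\psi_k\,dx\Big|=\infty .
\end{equation}

Suppose that the conclusion fails for this $v_0$. Then there are $L<\infty$, numbers $\e_j\to0^+$ and controls with $\|h_j\|_\infty\le L\e_j$ that steer $S+\e_jv_0$ to $\bar u(T)$. Let $u_j$ be the solutions, and put $v_j=u_j-\bar u$ and $b_j=b(u_j,\bar u)$. By \eqref{maxpr} and \eqref{bsize},
\[
c(|v_j|+\bar u)^{m-1}\le b_j\le C,
\]
and by \eqref{energy} and \eqref{contraction},
\begin{equation}\label{quad}
\int_Qb_jv_j^2\le C\e_j^2 .
\end{equation}
Hence $v_j\to0$ in $L^{m+1}(Q)$, and $b_j$ converges in measure to $\bar b=m\bar u^{m-1}=a/(1+t)$. As $\bar b\le Cb_j$, the functions $(\bar b-b_j)^2/b_j$ are uniformly bounded and tend to $0$ in measure.

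Fix $k$ and let $\varphi=(1+t)^{\lambda_k}\psi_k$. Then $\varphi\in W(0,T)$ and $\partial_t\varphi=\bar bA\varphi$. We apply \eqref{product} to $A^{-1}v_j$ and $\varphi$. Since $v_j(T)=0$,
\[
-\e_j\int_\Omega v_0\psi_k\,dx=\int_Qh_j\varphi+\int_Q(\bar b-b_j)v_jA\varphi .
\]
By \eqref{normal}, the first term on the right has modulus at most $LT\e_j$. By \eqref{quad} and dominated convergence, the second has modulus at most
\[
C\e_j\Big(\int_Q\frac{(\bar b-b_j)^2}{b_j}|A\varphi|^2\Big)^{1/2}=o(\e_j).
\]
Dividing by $\e_j$ and letting $j\to\infty$, we find that $|\int_\Omega v_0\psi_k\,dx|\le LT$ for every $k$. This contradicts \eqref{unbounded}. \qed

\begin{thebibliography}{99}

\bibitem{AS} A.~A. Agrachev and A.~V. Sarychev, Navier--Stokes equations: controllability by means of low modes forcing, \emph{J. Math. Fluid Mech.} 7 (2005), 108--152.

\bibitem{BCG} K.~Beauchard, P.~Cannarsa and R.~Guglielmi, Null controllability of Grushin-type operators in dimension two, \emph{J. Eur. Math. Soc.} 16 (2014), 67--101.

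\bibitem{BH} U.~Biccari and V.~Hern\'andez-Santamar\'ia, Controllability of a one-dimensional fractional heat equation: theoretical and numerical aspects, \emph{IMA J. Math. Control Inform.} 36 (2019), 1199--1235.

\bibitem{BWZ1} U.~Biccari, M.~Warma and E.~Zuazua, Control and numerical approximation of fractional diffusion equations, \emph{Handb. Numer. Anal.} 23 (2022), 1--58.

\bibitem{BWZ2} U.~Biccari, M.~Warma and E.~Zuazua, Boundary observation and control for fractional heat and wave equations, arXiv:2504.17413.

\bibitem{BFR} M.~Bonforte, A.~Figalli and X.~Ros-Oton, Infinite speed of propagation and regularity of solutions to the fractional porous medium equation in general domains, \emph{Comm. Pure Appl. Math.} 70 (2017), 1472--1508.

\bibitem{BSV} M.~Bonforte, Y.~Sire and J.~L. V\'azquez, Existence, uniqueness and asymptotic behaviour for fractional porous medium equations on bounded domains, \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 5725--5767.

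\bibitem{BV} M.~Bonforte and J.~L. V\'azquez, Quantitative local and global a priori estimates for fractional nonlinear diffusion equations, \emph{Adv. Math.} 250 (2014), 242--284.

\bibitem{Br} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{CS} L.~Caffarelli and L.~Silvestre, An extension problem related to the fractional Laplacian, \emph{Comm. Partial Differential Equations} 32 (2007), 1245--1260.

\bibitem{CCEM} D.~Cardona, S.~E. Chorfi, F.~Et-tahri and L.~Maniar, Controllability of nonlocal partial differential equations, arXiv:2610.38933.

\bibitem{CDDM} J.-M. Coron, J.~I. D\'iaz, A.~Drici and T.~Mingazzini, Global null controllability of the 1-dimensional nonlinear slow diffusion equation, \emph{Chin. Ann. Math. Ser. B} 34 (2013), 333--344.

\bibitem{DKP} A.~Di Castro, T.~Kuusi and G.~Palatucci, Nonlocal Harnack inequalities, \emph{J. Funct. Anal.} 267 (2014), 1807--1836.

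\bibitem{FZ} E.~Fern\'andez-Cara and E.~Zuazua, Null and approximate controllability for weakly blowing up semilinear heat equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 17 (2000), 583--616.

\bibitem{GR} M.~\'A. Garc\'ia-Ferrero and A.~R\"uland, On two methods for quantitative unique continuation results for some nonlocal operators, arXiv:2003.06402.

\bibitem{Ge} B.~Geshkovski, Null-controllability of perturbed porous medium gas flow, \emph{ESAIM Control Optim. Calc. Var.} 26 (2020), Paper No.~85.

\bibitem{GRSU} T.~Ghosh, A.~R\"uland, M.~Salo and G.~Uhlmann, Uniqueness and reconstruction for the fractional Calder\'on problem with a single measurement, \emph{J. Funct. Anal.} 279 (2020), 108505.

\bibitem{Gl} I.~L. Glicksberg, A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points, \emph{Proc. Amer. Math. Soc.} 3 (1952), 170--174.

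\bibitem{Ko} A.~Koenig, Lack of null-controllability for the fractional heat equation and related equations, \emph{SIAM J. Control Optim.} 58 (2020), 3130--3160.

\bibitem{La} N.~S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{LR} G.~Lebeau and L.~Robbiano, Contr\^ole exact de l'\'equation de la chaleur, \emph{Comm. Partial Differential Equations} 20 (1995), 335--356.

\bibitem{LM} J.-L. Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I, Springer, 1972.

\bibitem{LZ} X.~Liu and X.~Zhang, Local controllability of multidimensional quasi-linear parabolic equations, \emph{SIAM J. Control Optim.} 50 (2012), 2046--2064.

\bibitem{MZ} S.~Micu and E.~Zuazua, On the controllability of a fractional order parabolic equation, \emph{SIAM J. Control Optim.} 44 (2006), 1950--1972.

\bibitem{Mi} L.~Miller, A direct Lebeau--Robbiano strategy for the observability of heat-like semigroups, \emph{Discrete Contin. Dyn. Syst. Ser. B} 14 (2010), 1465--1485.

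\bibitem{Ri} M.~Riesz, Int\'egrales de Riemann--Liouville et potentiels, \emph{Acta Sci. Math. (Szeged)} 9 (1938), 1--42.

\bibitem{RS} A.~R\"uland and M.~Salo, The fractional Calder\'on problem: low regularity and stability, \emph{Nonlinear Anal.} 193 (2020), 111529.

\bibitem{SW} E.~M. Stein and G.~Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{St} M.~Str\"omqvist, Harnack's inequality for parabolic nonlocal equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 36 (2019), 1709--1745.

\end{thebibliography}

\end{document}
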